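\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\sS}{\mathsf S}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Phase transitions and universality for the limiting search-cost of move-forward rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-organizing lists with independent requests, under rules that move the requested object forward to a position determined by its present one. In a law of large numbers regime, we identify the limiting transient search-cost of every piecewise affine rule through a nonlocal transport equation. In contrast with move-to-front, this limit need not forget the initial ordering, nor converge at all. Given three or more request rates, however close, some deterministic rule has two phases: the front of the list holds the most popular objects in one, and the least popular in the other. Its mixing time is exponential. Given $d+3$ rates, the front of the list can be made to follow any prescribed flow in dimension $d$, so that the search-cost may oscillate forever. These phenomena occur for an open dense set of popularity laws. With two rates the equilibrium is unique, and for monotone rules, including the LRU($\mathbf m$) caches, it attracts all initial conditions.
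\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60K35, 68W40; secondary 60J27, 68P10.

\noindent\emph{Key words and phrases.} Self-organizing list, search-cost, law of large numbers, metastability, mixing time, characteristic time approximation.

\section{Introduction}

We consider a list of $n$ objects, each of which is requested at the instants of its own Poisson process. When the object in position $k$ is requested, it is moved to a position $f_n(k)<k$, and the objects it overtakes step back by one place. The map $f_n$ is called a move-forward rule. It uses no memory and knows nothing about the identity of the objects. The best known examples are move-to-front (MtF), where $f_n(k)=1$, and transposition, where $f_n(k)=k-1$. The search-cost is the position at which a requested object is found.

Such rules go back to McCabe \cite{McC} and Rivest \cite{Riv}, and the general class appears in Gonnet, Munro and Suwanda \cite{GMS}. In cache design they are known as insertion and promotion vectors (Jim\'enez \cite{Jim}). Since Bitner \cite{Bit}, rules have been compared both by their stationary cost and by the speed at which they approach it. For MtF, large-$n$ limits were found by Fill \cite{Fill} and Jelenkovi\'c \cite{Jel}. Barrera and Fontbona \cite{BF} computed the transient limit when the empirical law of the request rates converges to some $P$. They showed that it tends to an equilibrium that depends on $P$ alone, whether the list starts in random, decreasing or increasing order of popularity, and they suggested extending the analysis to other sorting algorithms. Hydrodynamic descriptions of MtF are given in \cite{HH,HK}. For transposition, Coester \cite{Coe} proved that the stationary cost is nearly optimal, and Mizgerd \cite{Miz} that a nearly optimal cost is reached in polynomial time. If the rates are bounded away from $0$ and $\infty$, transposition also mixes in polynomial time, by comparison with the chains treated by Greaves and Zhu \cite{GZ}.

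For most other policies one relies on the characteristic time approximation \cite{Fag,Che,GV15,GV17,WDV}, which replaces the stationary regime by a fixed point of mean field equations. Gast and Van Houdt \cite{GV17} justified these equations on bounded time intervals for the rules LRU($\mathbf m$). To pass to the stationary regime, one wants to know that the limiting dynamics converge to a single equilibrium. This can fail in other mean field models \cite{BL}. Exponentially slow mixing is also known for some adjacent transposition chains whose biases do not come from request rates \cite{BMRS}. But we know of no list rule for which either failure has been shown under independent requests with comparable rates. The question is whether a self-organizing list always organizes itself.

In this article we show that it does not, and that its long-time behavior is essentially unrestricted. We first obtain the limiting transient search-cost of every rule with a piecewise affine scaling limit (Theorem~\ref{th:lln}). We then prove that, for every $P$ with finitely many and at least three atoms, some rule has two phases (Theorem~\ref{th:phases}). A list started in decreasing order keeps the most popular objects in front, and a list started in increasing order keeps the least popular ones there, in both cases for a time $e^{cn}$. If $P$ has at least $d+3$ atoms, then any Lipschitz flow on a $d$-dimensional cube is reproduced by a suitable rule, to any precision and for an exponentially long time (Theorem~\ref{th:univ}). Both results hold throughout a neighborhood of $P$. Finally, three atoms are necessary for several equilibria to coexist, and with two atoms every monotone rule converges (Theorem~\ref{th:two}).

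The construction uses two elementary effects. The objects that jump out of an interval of the list form a size-biased sample of that interval. Also, an interval fed by popular objects is flushed quickly, so that a rare class crossing it is diluted. Repeating the second effect amplifies small differences, somewhat as in Hopfield's kinetic proofreading \cite{Hop}. A thin layer of the list can thus compute a function of the composition of the back part, and use it to decide who is admitted to the front part. Conservation of the objects closes the loop. The form of Theorem~\ref{th:univ} is modeled on Smale's theorem on competing species \cite{Sma}.

Section~\ref{sec2} defines the rules and the limiting equation. Section~\ref{sec3} contains the statements, their consequences and some examples. The theorems are proved in Section~\ref{sec4}, and Section~\ref{sec5} discusses what is left open.

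We use the following notation. For $b\in\mathbb R^K$ we write $|b|=\sum_i|b_i|$, and $\|\cdot\|$ is the associated supremum norm of functions. Products and exponentials of vectors are taken coordinatewise. The simplex of probability vectors is $\Delta$, with vertices $e_1,\dots,e_K$. The letter $C$ denotes constants that may change from line to line.

\section{Preliminaries and notation}\label{sec2}

Object $a$ is requested at rate $w^{(n)}_a>0$, independently of the others. Time is not rescaled, so the total request rate is of order $n$. The rates are deterministic; random rates are handled by conditioning.

\begin{defi}
A \emph{shape} is a map $f:[0,1]\to[0,1]$ with $f(x)\le x$ that is affine on each member of a finite partition of $[0,1]$ into intervals. It defines the rules
\[
f_n(k)=\max\bigl\{1,\min\{k-1,\lceil nf(k/n)\rceil\}\bigr\}.
\]
We put $W(x)=\{\xi\in(x,1]:f(\xi)\le x\}$. The shape is \emph{connected} if $f(1-)<1$ and the Lebesgue measure of $W(x)$ is bounded away from zero on compact subsets of $(0,1)$.
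\end{defi}

Thus $W(x)$ is the set of positions from which a requested object jumps over $x$. Where $f(x)=x$, the rule acts by transposition. The list is always an irreducible Markov chain: by induction on $j$, the cycles $(f_n(k),\dots,k)$ with $k\le j$ generate all permutations of the first $j$ positions.

Throughout, we fix a law
\[
P=\sum_{i=1}^Kp_i\delta_{\lambda_i},\qquad 0<\lambda_1<\dots<\lambda_K,\quad p_i>0,
\]
with mean $\mu=\langle\lambda,p\rangle$. Let $\delta_n$ be the Wasserstein distance $W_1$ between $P$ and the empirical law of the rates. The law of large numbers condition of \cite{BF} corresponds to $\delta_n\to0$, but we shall mostly assume only that $\delta_n$ is small. The \emph{class} of an object is the index of the atom $\lambda_i$ nearest to its rate. On average over the objects, the rate differs from that atom by at most $\delta_n$, and the class proportions are within $C\delta_n$ of $p$.

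Let $nH^{(n)}_i(t,k/n)$ be the number of objects of class $i$ in the first $k$ positions at time $t$, and interpolate linearly in the second variable. If $S^{(n)}(t)$ is the position of the first object requested after time $t$, then
\begin{equation}\label{cost}
\PP\bigl(S^{(n)}(t)\le nx\mid\text{list at time }t\bigr)=\frac{\langle\lambda,H^{(n)}(t,x)\rangle}{\mu}+O(\delta_n+1/n).
\end{equation}
A \emph{profile} is a Lipschitz map $H:[0,1]\to\mathbb R^K$ with $H(0)=0$, $H(1)=p$ and $H'\in\Delta$ almost everywhere. The set $\cH$ of profiles is convex and compact. Each $H^{(n)}(t,\cdot)$ is within $C\delta_n$ of some profile.

\begin{defi}
A \emph{solution} is a Lipschitz map $H$ on $[0,\infty)\times[0,1]$ such that $H(t)=H(t,\cdot)\in\cH$ for all $t$ and, almost everywhere,
\begin{equation}\label{pde}
\partial_tH+v\,\partial_xH=J,\qquad J(t,x)=\lambda\int_{W(x)}\partial_\xi H(t,\xi)\,d\xi,\qquad v=|J|.
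\end{equation}
An \emph{equilibrium} is a solution that does not depend on $t$.
\end{defi}

Here $J_i$ is the flux of class $i$ jumping over $x$, and $v$ is the speed at which the objects near $x$ are pushed back.

The values of $f$ on its intervals of constancy cut $(0,1)$ into finitely many open intervals, which we call \emph{stretches}. Since $W(x)$ is a union of a bounded number of intervals, $J(t,\cdot)$ is a Lipschitz function of $H(t)$ for the norm $\|\cdot\|$. Moreover
\[
J(t,x)=\lambda\int_{\{f\le x\}}\partial_\xi H(t,\xi)\,d\xi-\lambda H(t,x),
\]
so $J$ and $v$ are Lipschitz in $(t,x)$ as long as $x$ stays in one stretch.

\section{Main statements, examples and consequences}\label{sec3}

We begin with the transient limit.

\begin{Th}\label{th:lln}
Let $f$ be a shape.
\begin{enumerate}
\item[(a)] Each $H_0\in\cH$ is the initial value of a unique solution $H$. It depends continuously on $H_0$, uniformly on bounded time intervals.
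\item[(b)] For all $T,\eps>0$ there are $\delta,c>0$ such that the following holds for large $n$, uniformly in $H_0$. If $\delta_n\le\delta$ and $\|H^{(n)}(0)-H_0\|\le\delta$, then
\[
\PP\Bigl(\sup_{t\le T}\|H^{(n)}(t)-H(t)\|>\eps\Bigr)\le e^{-cn}.
\]
\end{enumerate}
In particular, if $\delta_n\to0$ and $H^{(n)}(0)\to H_0$, then $S^{(n)}(t)/n$ converges in distribution to the law with density $\langle\lambda,\partial_xH(t,x)\rangle/\mu$.
\end{Th}

Our two main results concern the front of the list. From now on we fix any $m\in(0,\min_ip_i)$, and denote the composition of the first $mn$ positions and its limit by
\[
Y^{(n)}(t)=H^{(n)}(t,m)/m,\qquad Y(t)=H(t,m)/m.
\]
Both belong to $\Delta$. By \eqref{cost}, the limiting probability that the search-cost is at most $mn$ equals $m\langle\lambda,Y(t)\rangle/\mu$. We call it the \emph{hit probability}, as it is that of a cache made of these positions.

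\begin{Th}[Coexistence of phases]\label{th:phases}
Let $K\ge3$ and $\eps\in(0,1)$. There are a connected shape $f$ and constants $\delta,c>0$ with the following properties.
\begin{enumerate}
\item[(a)] Let $n$ be large and $\delta_n\le\delta$. If the list starts in increasing order of rates, then
\[
\PP\bigl(|Y^{(n)}(t)-e_1|\le\eps\text{ for all }t\le e^{cn}\bigr)\ge1-e^{-cn}.
\]
If it starts in decreasing order, the same holds with $e_K$ in place of $e_1$. The corresponding solutions of \eqref{pde} satisfy these bounds for all $t\ge0$.
\item[(b)] Equation \eqref{pde} has an equilibrium with $|Y-e_1|\le\eps$ and another with $|Y-e_K|\le\eps$.
\end{enumerate}
\end{Th}

\begin{coro}\label{co:mix}
Among the laws on $(0,\infty)$ with finite mean, there is a $W_1$-open dense set of laws $P'$ with the following property. For some shape and some $c>0$, the total variation mixing time is at least $e^{cn}$ for large $n$, whenever the empirical law of the rates tends to $P'$ in $W_1$. This set contains every finitely supported law with at least three atoms.
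\end{coro}

\begin{proof}
Take the union, over finitely supported $P$ with $K\ge3$, of the open balls of radius $\delta$ given by Theorem~\ref{th:phases} with $\eps=1/2$. At time $e^{cn}$, the laws of the lists started in increasing and in decreasing order are at distance at least $1-2e^{-cn}$. One of them is therefore at distance more than $1/4$ from the stationary law.
\end{proof}

For small $\eps$, the limiting hit probabilities of the two sorted lists stay close to $m\lambda_1/\mu$ and to $m\lambda_K/\mu$ forever. As both lists have the same stationary law, the limits $n\to\infty$ and $t\to\infty$ cannot be exchanged for both.

With more classes, any dynamics can be produced. Let $V$ be a Lipschitz vector field on $[0,1]^d$ such that $V_i\ge0$ where $z_i=0$ and $V_i\le0$ where $z_i=1$. Let $(\varphi_s)_{s\ge0}$ be its flow. Fix $z^*\in[0,1]^d$, and embed the cube in $\Delta$ by
\[
\iota(z)=p+\kappa\sum_{i=1}^d(z_i-z_i^*)(e_{i+1}-e_K),
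\]
where $\kappa>0$ is a small constant depending only on $P$.

\begin{Th}[Universality]\label{th:univ}
Let $K\ge d+3$ and $T,\eps>0$. There are a connected shape $f$ and constants $\Lambda,t_0,\delta,c>0$ such that the following holds for large $n$, if $\delta_n\le\delta$, and for every initial order. With probability at least $1-e^{-cn}$, for each $t\in[t_0,e^{cn}]$ there is $z\in[0,1]^d$ with
\begin{equation}\label{shadow}
\sup_{0\le s\le T}\bigl|Y^{(n)}(t+\Lambda s)-\iota(\varphi_s(z))\bigr|\le\eps.
\end{equation}
If $\sup_{x\le m}|H^{(n)}(0,x)-x\,\iota(z_0)|\le\delta$ for some $z_0\in[0,1]^d$, then $t_0$ can be replaced by $0$, and one can take $z=z_0$ at $t=0$. The same statements hold for the solutions of \eqref{pde}, with no upper bound on $t$.
\end{Th}

Every $z_0$ is realized by some initial order, because $m<\min_ip_i$. A uniformly random order realizes $z_0=z^*$ with probability exponentially close to one, provided that $\delta_n$ is small enough.

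\begin{coro}\label{co:osc}
\begin{enumerate}
\item[(a)] If $K\ge4$, then for every $q$ some shape has $q$ phases. That is, there are $q$ disjoint compact subsets of $\Delta$, each of which retains $Y^{(n)}$ for an exponentially long time from a suitable initial order.
\item[(b)] If $K\ge5$, there is a shape for which the limiting hit probability, starting from a uniformly random order, does not converge as $t\to\infty$. In the finite list, with probability at least $1-e^{-cn}$, it oscillates with an amplitude and on a time scale independent of $n$ up to time $e^{cn}$.
\end{enumerate}
\end{coro}

\begin{proof}
For (a), take $d=1$ and a field with $q$ attracting zeros. For (b), take $d=2$ and a field having a circle through $z^*$ as an attracting periodic orbit. In each case, choose a small neighborhood $U$ of each attractor, and $T$ so large that $\varphi_T$ maps $U$ into a compact subset of $U$. The windows in \eqref{shadow} that start at $t$ and at $t+\Lambda T$ share an endpoint. Hence the point $z$ of the second is within $2\eps/\kappa$ of the image under $\varphi_T$ of the point $z$ of the first. For small $\eps$, these points therefore stay in $U$ if they start on the attractor. This gives (a). For (b), take $T$ larger than the period, and note that the affine function $\langle\lambda,\iota(\cdot)\rangle$ is not constant on the circle.
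\end{proof}

Three classes are necessary in Theorem~\ref{th:phases}(b).

\begin{Th}\label{th:two}
Let $K=2$ and let $f$ be connected. Then there is exactly one equilibrium $H^*$. If moreover $f$ is nondecreasing, then $H(t)\to H^*$ uniformly over all solutions. In that case, if $\delta_n\to0$, the stationary version of $H^{(n)}$ converges to $H^*$ in probability.
\end{Th}

\subsection{Examples and applications}

(1) For MtF, $f=0$. The vector $p-H$ is multiplied by $e^{-\lambda\tau}$ along the characteristics of \eqref{pde} in time $\tau$. Hence $H(t,x)=p-pe^{-\lambda\tau}$ at $x=1-|pe^{-\lambda\tau}|$, for all $\tau\le t$. This is the part of the transient search-cost that is already in equilibrium in \cite{BF}.

\smallskip\noindent
(2) The shapes $f(x)=\alpha x$ and $f(x)=(x-\alpha)^+$, with $0<\alpha<1$, give the move-fraction rules of Sleator and Tarjan \cite{ST} and the move-ahead rules with a step proportional to $n$. Both are connected and nondecreasing.

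\smallskip\noindent
(3) Cut $[0,1]$ into segments numbered $0,\dots,h$ from the front. Let $f$ send segment $j\ge1$ to the left endpoint of segment $j-1$, and let $f=0$ on segment $0$. This is LRU($\mathbf m$), segment $h$ being the outside of the cache. Let $q_j\in\mathbb R^K$ be the content of segment $j$ in an equilibrium, and $T_j$ the integral of $1/v$ over that segment. Integrating \eqref{pde} gives $q_j=(e^{\lambda T_j}-1)q_{j+1}$ for $j<h$. These are the characteristic time equations of \cite{GV17}. By Theorem~\ref{th:two}, they are asymptotically exact in the stationary regime for two popularity classes and any number of segments.

\smallskip\noindent
(4) Take three equally large classes with rates $1$, $2$ and $100$, and $m=0.33$. For small $\eps$, the rule of Theorem~\ref{th:phases} serves about $96\%$ of the requests from the first $mn$ positions in one phase, and about $1\%$ in the other. The theorem applies equally to the rates $1$, $1.001$ and $1.002$, so slow mixing does not require any rare or dominant object.

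\section{Law of large numbers for move-forward rules and proofs of Theorems \ref{th:lln}--\ref{th:two}}\label{sec4}

\subsection{The transport equation}

\begin{lem}\label{le:tr}
Let $H$ be a solution, with flux $J$ and speed $v$.
\begin{enumerate}
\item[(a)] Let $D$ be a real Lipschitz function on $[0,T]\times[0,1]$ with $D(t,0)=0$. Suppose that $\partial_tD+v\,\partial_xD\le g(t)$ almost everywhere on $\{D>0\}$, where $g\ge0$ is bounded. Then $D(t,x)\le\max D(0,\cdot)+\int_0^tg$.
\item[(b)] Let $X$ be a characteristic, that is, $X'=v(t,X)$, which stays in one stretch for $t_1<t<t_2$. Then
\[
H(t_2,X(t_2))-H(t_1,X(t_1))=\int_{t_1}^{t_2}J(t,X(t))\,dt.
\]
\item[(c)] If $v\le v_0$ at all times on an interval with right endpoint $x$, then $H(\cdot,x)$ is $2v_0$-Lipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $\Psi=(D-\max D(0,\cdot)-\int_0^tg)^+$ vanishes for $t=0$ and for $x=0$, and satisfies $\partial_t\Psi+v\,\partial_x\Psi\le0$. Let $(x_1,x_2)$ be a stretch with $\Psi(\cdot,x_1)=0$. On it, $v$ is nonnegative and Lipschitz, so integration by parts gives
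\[
\frac d{dt}\int_{x_1}^{x_2}\Psi\,dx\le\int_{x_1}^{x_2}\Psi\,\partial_xv\,dx\le C\int_{x_1}^{x_2}\Psi\,dx.
\]
Hence $\Psi=0$ for $x\in[x_1,x_2]$. We conclude by induction on the stretches, from left to right.

(b) Inside a stretch, $v$ and $J$ are continuous and $\partial_xH$ is bounded. The mollifications of $H$ thus satisfy \eqref{pde}, with the same $v$ and $J$, up to an error that tends to zero locally uniformly. Apply the chain rule to them and pass to the limit. The endpoints are reached by continuity.

(c) By \eqref{pde}, $|\partial_tH|\le2v$ almost everywhere, and $H$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lln}]
For two solutions, the difference $D=H_i-\tilde H_i$ satisfies
\begin{equation}\label{diff}
\partial_tD+v\,\partial_xD=J_i-\tilde J_i-(v-\tilde v)\,\partial_x\tilde H_i.
\end{equation}
The right-hand side is at most $C\|H(t)-\tilde H(t)\|$ in absolute value. Lemma~\ref{le:tr}(a), applied to $\pm D$, and Gronwall's lemma give uniqueness and continuous dependence.

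In the finite list, let $w(k)$ and $i(k)$ be the current rate and class of the object in position $k$. A request at position $k$ changes $H^{(n)}(t,l/n)$ by $(e_{i(k)}-e_{i(l)})/n$ if $f_n(k)\le l<k$, and leaves it unchanged otherwise. Put
\[
J^{(n)}_l=\frac1n\sum_{k:\,f_n(k)\le l<k}w(k)\,e_{i(k)}.
\]
Then
\begin{equation}\label{mart}
M_l(t)=H^{(n)}(t,l/n)-H^{(n)}(0,l/n)-\int_0^t\bigl(J^{(n)}_l-|J^{(n)}_l|\,e_{i(l)}\bigr)\,ds
\end{equation}
is a martingale. Its jumps have norm at most $2/n$ and total rate at most $n(\mu+\delta_n)$. By the exponential martingale inequality and a union bound over $l$, for each $\delta\in(0,1)$ the event $\{\max_l\sup_{t\le T}|M_l(t)|\le\delta\}$ fails with probability at most $e^{-cn}$, for large $n$ and $\delta_n\le1$.

Now consider any sequence of paths along which $n\to\infty$, $\delta_n\to0$ and $\max_l\sup_{t\le T}|M_l(t)|\to0$. By \eqref{mart} they are asymptotically equi-Lipschitz. A subsequence therefore converges uniformly to a Lipschitz map $H$ with $H(t)\in\cH$. For each $t$, the bounded functions $\partial_xH^{(n)}(t,\cdot)$ converge weakly to $\partial_xH(t,\cdot)$.

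If $x$ lies in a stretch, the indicator of $\{\xi:f_n(\lceil n\xi\rceil)\le\lceil nx\rceil<\lceil n\xi\rceil\}$ converges almost everywhere to that of $W(x)$. Replacing each $w(k)$ by $\lambda_{i(k)}$ changes $J^{(n)}_l$ by at most $\delta_n$. Hence $J^{(n)}_{\lceil nx\rceil}\to J(t,x)$, pointwise and boundedly. Since $e_{i(\lceil nx\rceil)}=\partial_xH^{(n)}$, the product in \eqref{mart} converges weakly to $v\,\partial_xH$. Thus $H$ solves \eqref{pde} on $[0,T]$.

Every profile is a limit of lists, so this proves existence. If (b) failed, there would be a sequence of paths as above, with $\|H^{(n)}(0)-H_0^{n}\|\to0$ for some profiles $H_0^{n}$, each path being at distance more than $\eps$ from the solution started at $H_0^{n}$. This contradicts the compactness of $\cH$, uniqueness and continuous dependence. The last assertion follows from \eqref{cost}.
\end{proof}

Only the convergence $f_n(\lceil n\xi\rceil)/n\to f(\xi)$ for almost every $\xi$ was used, so the rounding in the definition of $f_n$ is immaterial.

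\subsection{Circuits}

We now describe, without reference to the dynamics, the functions that a thin layer of the list will compute. For a nonzero vector $b\ge0$, define its size-biased version by
\[
\sS b=\frac{\lambda b}{\langle\lambda,b\rangle}\in\Delta.
\]
The map $\sS$ is a smooth bijection of $\Delta$ with a smooth inverse. If the front of the list has composition $y\in\Delta$, the rest has content
\[
N=N(y)=p-my,
\]
whose coordinates are bounded away from zero. For $r\in(0,1-m)$, let $\tau(r,y)>0$ be the solution of $|Ne^{-\lambda\tau}|=r$, and put
\[
\beta_r(y)=\sS\bigl(Ne^{-\lambda\tau(r,y)}\bigr).
\]
This is the local composition, at distance $r$ from the end, of an MtF list in equilibrium with content $N$.

\begin{defi}
A \emph{circuit} is a finite rooted tree, with a number $r_a\in(0,1-m)$ at each leaf $a$ and a weight $\gamma_a>0$ at each vertex $a$ other than the root. The \emph{output} $b_a:\Delta\to\Delta$ of a vertex $a$ is $\beta_{r_a}$ if $a$ is a leaf, and is otherwise
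\[
b_a=\sS\Bigl(\sum_{a'\text{ child of }a}\gamma_{a'}b_{a'}\Bigr).
\]
We denote by $\cG$ the closed convex hull of all outputs, in the uniform norm.
\end{defi}

Outputs are smooth functions of $y$. If $B$ is a convex combination of outputs, then $\sS B$ is the output at the root of a new circuit. Hence $\sS\cG\subset\cG$.

Say that $B\in\cG$ has \emph{height at most $j$} if $B_i=0$ for all $i>j$. For $2\le j\le K$, let $\cO_j$ be the uniform closure of the set of functions $AB_j$, where $A\ge0$ is a constant and $B\in\cG$ has height at most $j$. It is a closed convex cone of nonnegative functions on $\Delta$. Finally, put
\[
\theta_j(y)=\frac{N_j}{N_{j-1}}\,N_1^{-(\lambda_j-\lambda_{j-1})/\lambda_1},\qquad 2\le j\le K.
\]

\begin{lem}\label{le:gates}
Let $2\le j\le K$.
\begin{enumerate}
\item[(a)] The constant maps $e_1,\dots,e_K$ belong to $\cG$. The functions $1$ and $\theta_j$ belong to $\cO_j$.
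\item[(b)] If $F\in\cO_j$ and $i<j$, then $(e_i+Fe_j)/(1+F)\in\cG$.
\item[(c)] If $F\in\cO_j$ and $G\in\cO_i$ with $2\le i<j$, then $Fe^{-G}\in\cO_j$.
\end{enumerate}
\end{lem}

\begin{proof}
All the limits below are uniform in $y$.

(a) Write $r=e^{-\lambda_1\sigma}$ and let $\sigma\to\infty$. Then $N_1e^{-\lambda_1\tau}=r(1+o(1))$, that is, $\tau=\sigma+\lambda_1^{-1}\log N_1+o(1)$. Hence $\sS^{k-1}\beta_r$ is proportional to the vector with coordinates
\[
\lambda_i^k\,e^{-\lambda_i\sigma}\,N_iN_1^{-\lambda_i/\lambda_1}(1+o(1)),\qquad1\le i\le K,
\]
where the $o(1)$ does not depend on $k$. Fix $A>0$ and let $k\to\infty$, with $\sigma$ determined by
\[
(\lambda_j/\lambda_{j-1})^k\,e^{-(\lambda_j-\lambda_{j-1})\sigma}=A.
\]
Then $\sigma=\alpha k+O(1)$, where $\alpha=\log(\lambda_j/\lambda_{j-1})/(\lambda_j-\lambda_{j-1})$. The function $u\mapsto\log u-\alpha u$ is strictly concave and takes equal values at $\lambda_{j-1}$ and $\lambda_j$. It is therefore smaller at all other atoms, and the corresponding coordinates are negligible. We get
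\[
\frac{e_{j-1}+A\theta_je_j}{1+A\theta_j}\in\cG.
\]
Letting $A\to0$ or $A\to\infty$ gives $e_{j-1},e_j\in\cG$, and so $1\in\cO_j$. Dividing the $j$th coordinate by $A$ and letting $A\to0$ gives $\theta_j\in\cO_j$.

(b) By closedness we may assume that $F=AB_j$, with $B\in\cG$ of height at most $j$. The map $\sS^k(e_i+A(\lambda_i/\lambda_j)^kB)$ belongs to $\cG$. It is proportional to
\[
e_i+A\sum_{l\le j}(\lambda_l/\lambda_j)^kB_l\,e_l,
\]
which tends to $e_i+Fe_j$ as $k\to\infty$.

(c) Let $B,B'\in\cG$ have heights at most $j$ and $j-1$, respectively. Then $\sS((1-\gamma)B'+\gamma B)$ belongs to $\cG$ and has height at most $j$. Its $j$th coordinate, divided by $\gamma$, tends to $\lambda_jB_j/\langle\lambda,B'\rangle$ as $\gamma\to0$. Thus $\cO_j$ is stable under multiplication by $\lambda_1/\langle\lambda,B'\rangle$.

By (b) we may take $B'=(e_1+uGe_i)/(1+uG)$ for any $u>0$. With $u=\lambda_1/(k(\lambda_i-\lambda_1))$, this gives
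\[
\langle\lambda,B'\rangle/\lambda_1=1+G/k+O(k^{-2}).
\]
Multiply $F$ by $\lambda_1/\langle\lambda,B'\rangle$ a total of $k$ times, and let $k\to\infty$.
\end{proof}

Part (c) is the amplification described in the Introduction. Using it twice, through the classes $K-1$ and $K$, yields arbitrary functions.

\begin{lem}\label{le:approx}
If $K\ge d+3$, then $\cO_K$ contains every nonnegative continuous function of $(\theta_2,\dots,\theta_{d+1})$.
\end{lem}

\begin{proof}
Put $u_i=e^{-\theta_i}$ for $2\le i\le d+1$. Since $i<K-1$, Lemma~\ref{le:gates} gives $u_i\in\cO_{K-1}$. By the same lemma, $\cO_K$ is stable under multiplication by $u_i$ and by $e^{-Mu_i}$, for every $M>0$.

A function as in the statement can be written as $g(u)$, with $g\ge0$ continuous and compactly supported on $[0,\infty)^d$. The finite sums
\[
\sum_{k\in\{0,1,\dots\}^d}g(k/M)\prod_ie^{-Mu_i}\frac{(Mu_i)^{k_i}}{k_i!}
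\]
belong to $\cO_K$. These are the approximations of Sz\'asz \cite{Sza}. By the weak law of large numbers for Poisson variables, they converge uniformly to $g(u)$ as $M\to\infty$.
\end{proof}

\subsection{From circuits to rules}

Let $\Phi:\Delta\to\Delta$ be a Lipschitz map of the form $\Phi=\sS^2B$ with $B\in\cG$. Put $\omega(b)=\sum_ib_i/\lambda_i$, and let $(\psi_s)$ be the flow on $\Delta$ of
\begin{equation}\label{ode}
\dot y=\frac{\Phi(y)-y}{\omega(\Phi(y))}.
\end{equation}
Note that $1/\omega\ge\lambda_1$ on $\Delta$. We measure the lack of homogeneity of the front by the seminorm
\[
\cI(H)=\sup_{x\le m}\bigl|H(x)-(x/m)H(m)\bigr|.
\]

\begin{prop}\label{pr:red}
There is a constant $C_0=C_0(P,m,\Phi)$ with the following property. For each $\eps>0$ there are a connected shape $f$ and $\Lambda\ge1$ such that every solution satisfies
\begin{align}
\cI(H(\Lambda s))&\le2\min\{\cI(H(0)),\,2e^{-\lambda_1s}\}+\eps&&(s\ge0),\label{hom}\\
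|Y(\Lambda s)-\psi_s(Y(0))|&\le C_0\bigl(\cI(H(0))+\eps\bigr)&&(0\le s\le1).\label{follow}
\end{align}
\end{prop}

\begin{proof}
Let $\eps'>0$ be small. Choose a circuit whose root is not a leaf and has an output within $\eps'$ of $\sS B$. Number its internal vertices $1,\dots,L$, so that each has a larger number than its internal children. The root is then $L$. We let $\eta>0$ be a small parameter. The constants in $O(\cdot)$ depend on $P$, $m$ and the circuit, but not on $\eta$, on the time or on the solution.

\smallskip\noindent\emph{Step 1: the shape.}
To each vertex $a$ with parent $\ell$ we assign an interval $I_a$ of length $\gamma_a\eta^\ell$. To the root we assign an interval $I_L$ of length $\eta^{L+1}$. The intervals of the internal vertices are placed consecutively:
\[
I_\ell=[x_\ell,x_{\ell-1}),\qquad m=x_L<x_{L-1}<\dots<x_0.
\]
Then $I_\ell$ has length $O(\eta^{\ell+1})$, and $x_0=m+O(\eta^2)$. The intervals of the leaves $a$ are placed disjointly in $(x_0,1)$, within $O(\eta)$ of the points $1-r_a$. Define $f$ as follows.
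\begin{itemize}
\item On $[0,m)$, $f(x)=x$.
\item On $I_L$, $f$ is the increasing affine map onto $[0,m)$.
\item On $I_a$, if $a$ has parent $\ell$, $f=x_\ell$.
\item On the rest of $[x_0,1]$, $f=x_0$.
\end{itemize}
The stretches are $(0,m)$, the interiors of the $I_\ell$, and $(x_0,1)$. Put $\Lambda=m\eta^{-L-1}$. The sets $W(x)$ are as follows.
\begin{itemize}
\item For $x\in(0,m)$, $W(x)$ is the initial part of $I_L$ of length $x/\Lambda$.
\item For $x\in I_\ell$, $W(x)$ consists of the intervals of the children of $\ell$, together with a set of measure $O(\eta^{\ell+1})$.
\item For $x\ge x_0$, $W(x)=(x,1]$.
\end{itemize}
In particular, $f$ is connected. If $\rho_a(t)\in\Delta$ denotes the mean of $\partial_xH(t,\cdot)$ over $I_a$, then
\begin{equation}\label{fluxl}
J(t,x)=\eta^\ell\Bigl(\lambda\sum_{a\text{ child of }\ell}\gamma_a\rho_a(t)+O(\eta)\Bigr),\qquad x\in I_\ell.
\end{equation}
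So $v$ is of exact order $\eta^\ell$ on $I_\ell$, and it is $O(\eta^{L+1})$ on $(0,m)$. By Lemma~\ref{le:tr}(c),
\begin{equation}\label{slow}
H(\cdot,x_\ell)\text{ is }O(\eta^{\ell+1})\text{-Lipschitz},\qquad0\le\ell\le L.
\end{equation}
In particular, $Y$ is $O(\eta)$-Lipschitz.

\smallskip\noindent\emph{Step 2: the leaves.}
Put $R=p-H$ and $\tilde N(t)=R(t,x_0)=N(Y(t))+O(\eta^2)$. On $(x_0,1)$ we have $J=\lambda R$ and $|R(t,x)|=1-x$. Apply Lemma~\ref{le:tr}(b) to the characteristic that leaves $x_0$ at time $t-\tau$. It shows that, for $0\le\tau\le t$,
\[
R(t,x)=R_t(\tau):=\tilde N(t-\tau)e^{-\lambda\tau}\qquad\text{at }x=1-|R_t(\tau)|.
\]
Fix $\tau_0$ with $e^{-\lambda_1\tau_0}<\min_ar_a/2$, and let $t\ge\tau_0$. By \eqref{slow}, for almost every $\tau\le\tau_0$,
\[
-R_t'(\tau)=\bigl(\lambda\tilde N(t-\tau)+\tilde N'(t-\tau)\bigr)e^{-\lambda\tau}=\lambda N(Y(t))e^{-\lambda\tau}+O(\eta).
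\]
The coordinates of this vector are bounded away from zero. Therefore the interval $I_a$ of a leaf corresponds to an interval $[\tau_1,\tau_2]$ lying within $O(\eta)$ of $\tau(r_a,Y(t))$, and
\[
\rho_a(t)=\frac{R_t(\tau_1)-R_t(\tau_2)}{|R_t(\tau_1)-R_t(\tau_2)|}=b_a(Y(t))+O(\eta).
\]

\smallskip\noindent\emph{Step 3: the internal vertices.}
We claim that, for $t\ge\tau_0+\ell/L$ and $x\in(x_\ell,x_{\ell-1}]$,
\begin{equation}\label{node}
\frac{H(t,x)-H(t,x_\ell)}{x-x_\ell}=b_\ell(Y(t))+O(\eta).
\end{equation}
Suppose that this holds for all smaller indices. Followed backward, the characteristic through $(t,x)$ reaches $x_\ell$ at a time $t'=t-O(\eta)$. For small $\eta$ we have $t'\ge\tau_0+(\ell-1)/L$. Throughout $[t',t]$, each child $a$ of $\ell$ thus satisfies $\rho_a=b_a(Y(t))+O(\eta)$, by Step 2, the induction hypothesis and the Lipschitz property of $Y$ and $b_a$. Lemma~\ref{le:tr}(b) and \eqref{fluxl} evaluate $H(t,x)-H(t',x_\ell)$. By \eqref{slow}, $H(t,x_\ell)-H(t',x_\ell)=O(\eta^{\ell+1}(t-t'))$. Hence
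\[
H(t,x)-H(t,x_\ell)=\eta^\ell(t-t')\Bigl(\lambda\sum_{a\text{ child of }\ell}\gamma_ab_a(Y(t))+O(\eta)\Bigr).
\]
The left-hand side has norm $x-x_\ell$. Dividing each side by its norm gives \eqref{node}.

\smallskip\noindent\emph{Step 4: the front.}
Let $Q=\lambda\,\sS B$. Then $Q=\Phi/\omega(\Phi)$, so $Q$ is Lipschitz and \eqref{ode} reads $\dot y=Q(y)-|Q(y)|y$. For $x\in(0,m)$, write
\[
\Lambda J(\Lambda s,x)=x\bigl(Q(Y(\Lambda s))+E(s,x)\bigr).
\]
We always have $|E|\le2\lambda_K$ and $\Lambda v\ge\lambda_1x$. By \eqref{node} with $\ell=L$, we can take $\eta$ so small that $|E|\le2\lambda_K\eps'$ for all $s\ge\eps'$. From now on, constants depend only on $P$, $m$ and $\Phi$.

Let $y(s)\in\Delta$ solve the linear equation
\[
\dot y=Q(Y(\Lambda s))-|Q(Y(\Lambda s))|\,y,\qquad y(0)=Y(0),
\]
and put $D(s,x)=H(\Lambda s,x)-xy(s)$. Fix $s$ and $x\in(0,m]$. Let $X(u)$, $0\le u\le s$, be the characteristic in the time scale $u=t/\Lambda$ with $X(s)=x$. It stays positive, and $X(u)\le e^{-\lambda_1(s-u)}$. By Lemma~\ref{le:tr}(b),
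\[
\frac d{du}D(u,X(u))=X(u)\Bigl(E-y(u)\sum_iE_i\Bigr),
\]
which has norm at most $2X(u)|E|$. Since $|D(0,\xi)|\le\min\{\cI(H(0)),2\xi\}$ for $\xi\le m$, we obtain
\[
\sup_{x\le m}|D(s,x)|\le\min\{\cI(H(0)),\,2e^{-\lambda_1s}\}+C\eps'.
\]
Now $\cI(H(\Lambda s))\le2\sup_{x\le m}|D(s,x)|$, which gives \eqref{hom} if $\eps'$ is a small enough multiple of $\eps$. Also $|Y(\Lambda s)-y(s)|=|D(s,m)|/m$. So $y$ solves \eqref{ode} up to an error $C(\cI(H(0))+\eps')$, and Gronwall's lemma gives \eqref{follow}.
\end{proof}

In the spirit of Bena\"im and Hirsch \cite{BH}, we call a path $y(\cdot)$ in $\Delta$ an \emph{$\eps$-pseudo-orbit on a set $I$} if
\[
|y(u+s)-\psi_s(y(u))|\le\eps\qquad\text{for all }u\in I,\ s\in[0,1].
\]

\begin{lem}\label{le:pseudo}
There is $C_1=C_1(P,m,\Phi)$ with the following property. If $\eps$, $f$ and $\Lambda$ are as in Proposition~\ref{pr:red}, there are $s_1,\delta,c>0$ such that:
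\begin{enumerate}
\item[(a)] Every solution has $\cI(H(\Lambda s))\le2\eps$ for $s\ge s_1$, and $Y(\Lambda\,\cdot)$ is a $C_1\eps$-pseudo-orbit on $[s_1,\infty)$. It is one on $[0,\infty)$ if $\cI(H(0))\le3\eps$.
\item[(b)] Let $n$ be large and $\delta_n\le\delta$. From any initial order, with probability at least $1-e^{-cn}$, the path $Y^{(n)}(\Lambda\,\cdot)$ is a $C_1\eps$-pseudo-orbit on $[s_1,e^{cn}]$. The interval can be replaced by $[0,e^{cn}]$ if $\cI(H^{(n)}(0))\le\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Take an integer $s_1$ with $4e^{-\lambda_1s_1}\le\eps$. By \eqref{hom}, $\cI(H(\Lambda s))\le2\eps$ for $s\ge s_1$, and $\cI(H(\Lambda s))\le7\eps$ for all $s$ if $\cI(H(0))\le3\eps$. Applying \eqref{follow} to the time shifts of $H$ gives (a).

For (b), recall that each list is within $C\delta_n$ of a profile. Apply Theorem~\ref{th:lln}(b), with horizon $\Lambda(s_1+2)$ and precision $m\eps$, at each time $\Lambda j$ with $j\le e^{cn}$ an integer. For small $\delta$ and $c$, the Markov property and a union bound give the following with probability at least $1-e^{-cn}$: on each interval $[\Lambda j,\Lambda(j+s_1+2)]$, the path $Y^{(n)}$ stays within $\eps$ of the path $Y$ of a solution started at time $\Lambda j$.

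For $u\ge s_1$, use (a) for the solution with $j=\lfloor u\rfloor-s_1$. For $u<s_1$, use the last assertion of (a) with $j=0$. Since the maps $\psi_s$, $s\le1$, are uniformly Lipschitz, this proves (b) after increasing $C_1$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:phases} and \ref{th:univ}}

We shall use Horn's fixed point theorem \cite[Theorem 6]{Horn}, in the following form. Let $\emptyset\ne U_0\subset U\subset U_1$ be convex subsets of a Banach space, with $U_0$ and $U_1$ compact and $U$ relatively open in $U_1$. If a continuous map $\mathcal T:U_1\to U_1$ satisfies $\mathcal T^j(U)\subset U_0$ for all large $j$, then it has a fixed point in $U_0$.

\begin{proof}[Proof of Theorem \ref{th:phases}]
We have $\theta_2=N_2N_1^{-\lambda_2/\lambda_1}$. As $K\ge3$,
\[
\theta_2(e_1)=p_2(p_1-m)^{-\lambda_2/\lambda_1}>p_2\,p_1^{-\lambda_2/\lambda_1}=\theta_2(e_K).
\]
Choose $\theta^*$ strictly between these values. Choose $\varrho\in(0,\eps)$ so small that $\theta_2>\theta^*$ on the closed ball of radius $\varrho$ around $e_1$, and $\theta_2<\theta^*$ on that around $e_K$. Put
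\[
\Phi=\frac{e_1+Fe_K}{1+F},\qquad F=e^{M(\theta^*-\theta_2)}.
\]
For large $M$, we have $|\Phi-e_1|\le\varrho/4$ on the first ball and $|\Phi-e_K|\le\varrho/4$ on the second. By Lemma~\ref{le:gates}(a) and (c), $F\in\cO_K$. The map $\sS^{-2}\Phi$ has the same form as $\Phi$, with $F$ replaced by $(\lambda_1/\lambda_K)^2F$. It thus belongs to $\cG$ by Lemma~\ref{le:gates}(b), and Proposition~\ref{pr:red} applies to $\Phi$.

We argue near $e_1$; the argument near $e_K$ is the same. On $\Delta$, the function $|y-e_1|=2(1-y_1)$ is affine. By \eqref{ode}, the ball of radius $\varrho$ is therefore forward invariant, and on it the function $\zeta(y)=(|y-e_1|-\varrho/4)^+$ satisfies $\zeta(\psi_s(y))\le e^{-\lambda_1s}\zeta(y)$.

Let $\eps_0=(1-e^{-\lambda_1})\varrho/24$. Consider an $\eps_0$-pseudo-orbit on an interval starting at $0$, with $|y(0)-e_1|\le\varrho/2$. By induction on $\lfloor u\rfloor$,
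\begin{equation}\label{trap}
\zeta(y(u))\le e^{-\lambda_1\lfloor u\rfloor}\varrho/4+\varrho/24.
\end{equation}
So the path stays within $\varrho$ of $e_1$, and it is within $\varrho/3$ of $e_1$ after a fixed time.

Take the shape given by Proposition~\ref{pr:red} for the precision $\eps'=\eps_0/C_1$. If $\delta_n$ is small and $n$ is large, the front of a list in increasing order contains only class $1$, because $m<p_1$. Then $Y^{(n)}(0)=e_1$ and $\cI(H^{(n)}(0))=0$. Assertion (a) now follows from Lemma~\ref{le:pseudo} and \eqref{trap}.

For (b), put $U_1=\cH$ and
\begin{align*}
U&=\{H\in\cH:\cI(H)<3\eps',\ |H(m)/m-e_1|<\varrho/2\},\\
U_0&=\{H\in\cH:\cI(H)\le2\eps',\ |H(m)/m-e_1|\le\varrho/3\}.
\end{align*}
By Lemma~\ref{le:pseudo}(a) and \eqref{trap}, all solutions started in $U$ lie in $U_0$ after a fixed time. By Horn's theorem, for each $k$ the time-$2^{-k}$ map of \eqref{pde} has a fixed point in $U_0$. A limit point of these fixed points is invariant at all dyadic times, and is therefore an equilibrium.
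\end{proof}

\begin{proof}[Proof of Theorem \ref{th:univ}]
Let $\cC=\iota([0,1]^d)$. Put $B^*=\sS^{-2}p$ and $\gamma_j=B_j^*/(1-B_K^*)$ for $j<K$. These numbers add up to $1$, and $0<B^*_j<\gamma_j$. We fix $\kappa$ so small that $\cC\subset\Delta$ and
\begin{equation}\label{range}
0<(\sS^{-2}y)_j<\gamma_j\qquad\text{for all }y\in\cC,\ j<K.
\end{equation}

On $\cC$ we have $N_1=(1-m)p_1$, and hence
\[
N_{i+1}=\theta_2\cdots\theta_{i+1}\,\bigl((1-m)p_1\bigr)^{\lambda_{i+1}/\lambda_1},\qquad1\le i\le d.
\]
Since $N_{i+1}$ determines $z_i$, this expresses $z$ as a smooth function of $\theta_2,\dots,\theta_{d+1}$ at the point $\iota(z)$. Evaluate this function at an arbitrary $y\in\Delta$, and truncate its coordinates to $[0,1]$. We get a Lipschitz map $\hat z:\Delta\to[0,1]^d$, which is a function of $(\theta_2,\dots,\theta_{d+1})$ and satisfies $\hat z(\iota(z))=z$.

Let $\iota'$ be the linear part of $\iota$. For small $\vartheta>0$, put
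\[
g(z)=\frac{\omega(\iota(z))}{1-\vartheta\,\omega(\iota'V(z))},\qquad
\Phi(y)=\iota\bigl(z+\vartheta g(z)V(z)\bigr)\quad\text{with }z=\hat z(y).
\]
The function $g$ is positive, bounded and Lipschitz. The boundary conditions on $V$ give $-Cz_i\le V_i(z)\le C(1-z_i)$. Hence $\Phi$ takes its values in $\cC$ if $\vartheta$ is small. By the choice of $g$, we have $\omega(\Phi(\iota(z)))=g(z)$. On $\cC$, equation \eqref{ode} therefore reads $\dot z=\vartheta V(z)$, that is,
\begin{equation}\label{conj}
\psi_s(\iota(z))=\iota(\varphi_{\vartheta s}(z)).
\end{equation}
Moreover, $\cC$ is convex and contains the range of $\Phi$, so \eqref{ode} gives
\begin{equation}\label{attr}
\operatorname{dist}(\psi_s(y),\cC)\le e^{-\lambda_1s}\operatorname{dist}(y,\cC),\qquad y\in\Delta.
\end{equation}

Let $B=\sS^{-2}\Phi$. By \eqref{range}, the functions $F_j=\gamma_j/B_j-1$, $j<K$, are positive continuous functions of $(\theta_2,\dots,\theta_{d+1})$. They belong to $\cO_K$ by Lemma~\ref{le:approx}. By Lemma~\ref{le:gates}(b),
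\[
B=\sum_{j<K}\gamma_j\,\frac{e_j+F_je_K}{1+F_j}\in\cG.
\]
So Proposition~\ref{pr:red} and Lemma~\ref{le:pseudo} apply to $\Phi$. For any $\eps'>0$, they provide a shape for which $y=Y^{(n)}(\Lambda\,\cdot)$ is an $\eps'$-pseudo-orbit on $[s_1,e^{cn}]$, with probability at least $1-e^{-cn}$.

By \eqref{attr}, $\operatorname{dist}(y(u),\cC)\le C\eps'$ as soon as $u$ exceeds a constant. For such $u$, let $\iota(z)$ be a point of $\cC$ nearest to $y(u)$. Iterating the pseudo-orbit inequality $\lceil T/\vartheta\rceil$ times, we get
\[
|y(u+s)-\psi_s(\iota(z))|\le C_T\,\eps',\qquad0\le s\le T/\vartheta,
\]
where $C_T$ does not depend on $\eps'$. Take $\eps'=\eps/C_T$. By \eqref{conj}, this is \eqref{shadow}, once $\Lambda$ is replaced by $\Lambda/\vartheta$ and $c$ is decreased.

Under the additional assumption on the initial order, $\cI(H^{(n)}(0))\le2\delta$ and $|y(0)-\iota(z_0)|\le\delta/m$. For small $\delta$, the path $y$ is then a pseudo-orbit from time $0$ and starts within $\eps'$ of $\iota(z_0)$. The same argument applies to all $u\ge0$, with $z=z_0$ at $u=0$. For solutions of \eqref{pde}, use part (a) of Lemma~\ref{le:pseudo} instead of part (b).
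\end{proof}

\subsection{Proof of Theorem \ref{th:two}}

By Schauder's theorem, each time-$2^{-k}$ map has a fixed point in $\cH$. As above, a limit point of these is an equilibrium.

In an equilibrium, the density $\rho=\partial_xH_2$ satisfies, almost everywhere,
\[
\rho(x)=\chi\bigl(\text{mean of }\rho\text{ over }W(x)\bigr),\qquad\chi(u)=\frac{\lambda_2u}{\lambda_2u+\lambda_1(1-u)}.
\]
The function $\chi$ is increasing and Lipschitz on $[0,1]$. Since $f(1-)<1$, there is $x^*<1$ such that $W(x)=(x,1]$, up to a null set, for all $x\ge x^*$. On $[x^*,1)$, the function $R(x)=\int_x^1\rho$ thus solves $-R'=\chi(R/(1-x))$. Two solutions of this equation cannot cross. Given two equilibria, we may therefore assume that $\rho\ge\tilde\rho$ on $[x^*,1)$. For $0<x'\le x\le x^*$, connectedness gives
\[
(\tilde\rho-\rho)^+(x)\le C_{x'}\int_x^{x^*}(\tilde\rho-\rho)^+.
\]
By Gronwall's lemma, $\rho\ge\tilde\rho$ almost everywhere. Both functions have integral $p_2$, so they are equal.

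Now let $f$ be nondecreasing. Then $W(x)$ is an interval with endpoints $x$ and some $\bar x\ge x$. For two solutions and $D=H_2-\tilde H_2$, equation \eqref{diff} becomes
\[
\partial_tD+v\,\partial_xD=\bigl(\lambda_2-(\lambda_2-\lambda_1)\partial_x\tilde H_2\bigr)\bigl(D(t,\bar x)-D(t,x)\bigr).
\]
The first factor lies in $[\lambda_1,\lambda_2]$. On $\{D>0\}$, the right-hand side is thus at most $\lambda_2\max D(t,\cdot)$. By Lemma~\ref{le:tr}(a) and Gronwall's lemma, $D(0,\cdot)\le0$ implies $D(t,\cdot)\le0$ for all $t$. So the dynamics preserve the pointwise order of $H_2$.

The profiles with $H_2(x)=\min\{x,p_2\}$ and $H_2(x)=(x-p_1)^+$ are the largest and the smallest for this order. The solutions started from them are therefore monotone in time. They converge uniformly, and their limits are equilibria by continuous dependence, hence equal to $H^*$. Every other solution lies between these two.

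Finally, choose $T$ such that all solutions are within $\eps$ of $H^*$ at time $T$. Apply Theorem~\ref{th:lln}(b) to a list started from its stationary law. Then $H^{(n)}(T)$ is stationary, and it is within $2\eps$ of $H^*$ with probability tending to one. \qed

\section{Concluding remarks}\label{sec5}

The law of large numbers for the transient search-cost extends from MtF to all piecewise affine move-forward rules. Convergence to an equilibrium determined by $P$ does not. Independence of the requests, comparability of the rates and absence of memory in the rule place essentially no restriction on the long-time behavior. In particular, the characteristic time approximation cannot be justified by these assumptions alone. The fixed point equations may have several solutions, and a list started in random order may approach none of them for an exponentially long time.

Our rules are built for the purpose. They depend on $P$, they have many small pieces, and the constants $\delta$ and $c$ obtained from the proof are very small. We do not claim that any policy in current use has several phases. The open dense set of Corollary~\ref{co:mix} contains laws with densities, but we have not shown that it contains a given one, such as the Pareto law arising from Zipf popularities. Nor have we determined how the exact stationary law is shared among the phases, which is a question of large deviations.

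The shapes of Proposition~\ref{pr:red} are not monotone, and the construction depends on this. We expect that every connected nondecreasing shape has a globally attracting equilibrium, for every $P$. Theorem~\ref{th:two} proves it for two classes. For three or more classes, and in particular for LRU($\mathbf m$), we leave the question open. Theorem~\ref{th:phases} shows that a proof will have to use more than the fact that requested objects move forward.

\begin{thebibliography}{99}

\bibitem{BF} J. Barrera and J. Fontbona (2010). The limiting move-to-front search-cost in law of large numbers asymptotic regimes. \emph{Ann. Appl. Probab.} \textbf{20} 722--752.

\bibitem{BH} M. Bena\"im and M. W. Hirsch (1996). Asymptotic pseudotrajectories and chain recurrent flows, with applications. \emph{J. Dynam. Differential Equations} \textbf{8} 141--176.

\bibitem{BL} M. Bena\"im and J.-Y. Le Boudec (2008). A class of mean field interaction models for computer and communication systems. \emph{Performance Evaluation} \textbf{65} 823--838.

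\bibitem{BMRS} P. Bhakta, S. Miracle, D. Randall and A. P. Streib (2013). Mixing times of Markov chains for self-organizing lists and biased permutations. In \emph{Proc. 24th ACM--SIAM Symposium on Discrete Algorithms}.

\bibitem{Bit} J. R. Bitner (1979). Heuristics that dynamically organize data structures. \emph{SIAM J. Comput.} \textbf{8} 82--110.

\bibitem{Che} H. Che, Y. Tung and Z. Wang (2002). Hierarchical web caching systems: modeling, design and experimental results. \emph{IEEE J. Sel. Areas Commun.} \textbf{20} 1305--1314.

\bibitem{Coe} C. Coester (2026). Transposition is nearly optimal for IID list update. arXiv:2603.10244.

\bibitem{Fag} R. Fagin (1977). Asymptotic miss ratios over independent references. \emph{J. Comput. System Sci.} \textbf{14} 222--250.

\bibitem{Fill} J. A. Fill (1996). Limits and rates of convergence for the distribution of search cost under the move-to-front rule. \emph{Theoret. Comput. Sci.} \textbf{164} 185--206.

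\bibitem{GV15} N. Gast and B. Van Houdt (2015). Transient and steady-state regime of a family of list-based cache replacement algorithms. In \emph{Proc. ACM SIGMETRICS}.

\bibitem{GV17} N. Gast and B. Van Houdt (2017). TTL approximations of the cache replacement algorithms LRU(m) and h-LRU. \emph{Performance Evaluation} \textbf{117} 33--57.

\bibitem{GMS} G. H. Gonnet, J. I. Munro and H. Suwanda (1981). Exegesis of self-organizing linear search. \emph{SIAM J. Comput.} \textbf{10} 613--637.

\bibitem{GZ} G. Greaves and H. Zhu (2026). Spectral gap of biased adjacent-transposition chains. arXiv:2603.26303.

\bibitem{HH} K. Hattori and T. Hattori (2009). Hydrodynamic limit of move-to-front rules and search cost probabilities. arXiv:0908.3222.

\bibitem{HK} T. Hattori and S. Kusuoka (2012). Stochastic ranking process with space-time dependent intensities. arXiv:1204.4767.

\bibitem{Hop} J. J. Hopfield (1974). Kinetic proofreading: a new mechanism for reducing errors in biosynthetic processes requiring high specificity. \emph{Proc. Natl. Acad. Sci. USA} \textbf{71} 4135--4139.

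\bibitem{Horn} W. A. Horn (1970). Some fixed point theorems for compact maps and flows in Banach spaces. \emph{Trans. Amer. Math. Soc.} \textbf{149} 391--404.

\bibitem{Jel} P. R. Jelenkovi\'c (1999). Asymptotic approximation of the move-to-front search cost distribution and least-recently used caching fault probabilities. \emph{Ann. Appl. Probab.} \textbf{9} 430--464.

\bibitem{Jim} D. A. Jim\'enez (2013). Insertion and promotion for tree-based PseudoLRU last-level caches. In \emph{Proc. 46th IEEE/ACM International Symposium on Microarchitecture}.

\bibitem{McC} J. McCabe (1965). On serial files with relocatable records. \emph{Oper. Res.} \textbf{13} 609--618.

\bibitem{Miz} C. Mizgerd (2026). Transposition achieves OPT$+O(1)$ in polynomial time for IID list update. arXiv:2609.28397.

\bibitem{Riv} R. Rivest (1976). On self-organizing sequential search heuristics. \emph{Comm. ACM} \textbf{19} 63--67.

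\bibitem{ST} D. D. Sleator and R. E. Tarjan (1985). Amortized efficiency of list update and paging rules. \emph{Comm. ACM} \textbf{28} 202--208.

\bibitem{Sma} S. Smale (1976). On the differential equations of species in competition. \emph{J. Math. Biol.} \textbf{3} 5--7.

\bibitem{Sza} O. Sz\'asz (1950). Generalization of S. Bernstein's polynomials to the infinite interval. \emph{J. Res. Nat. Bur. Standards} \textbf{45} 239--245.

\bibitem{WDV} Y. Wang, P. Desnoyers and B. Van Houdt (2026). TTL approximations for a family of CLOCK-like cache replacement policies. arXiv:2611.24549.

\end{thebibliography}

\end{document}
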